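\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\Poi}{Poi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MC}{\texorpdfstring{$\varphi$-\textsc{MaxCoverage}}{phi-MaxCoverage}}

\title{\bfseries A Short Proof of the Tight Approximation Guarantees\\ for Concave Coverage Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a concave coverage problem, one picks $k$ of the given sets $T_1,\ldots,T_m \subseteq [n]$, and an element lying in $j$ of the picked sets earns $\varphi(j)$ times its weight, for a fixed nondecreasing concave function $\varphi$. Barman, Fawzi and Ferm\'e showed that the best total can be approximated to within $\alpha_\varphi = \inf_{x \geq 1} \E[\varphi(\Poi(x))]/\varphi(x)$, and that doing better is NP-hard when $\varphi$ is sublinear.

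We give a short proof of their theorem. The reduction starts from ordinary Label Cover, and its analysis consists of one elementary inequality for sums of independent random variables and one use of Cauchy--Schwarz. The proof does not need $\varphi$ to be sublinear, so it also answers a question left open by these authors.
\end{abstract}

\section{Introduction}

The maximum coverage problem asks for $k$ sets, out of given sets $T_1,\ldots,T_m \subseteq [n]$, whose union is as large as possible. Its approximation threshold is $1-e^{-1}$: the greedy algorithm attains this ratio, and Feige~\cite{Feige98} proved that any larger constant is NP-hard to attain.

Barman, Fawzi and Ferm\'e~\cite{BFF21} studied the version in which covering an element again still has some value. Let $\varphi : \NN \to \RR_+$ be nondecreasing, concave, and normalized by $\varphi(0)=0$ and $\varphi(1)=1$. Given the sets, positive weights $w_a$ and an integer $k$, the \MC{} problem is to maximize
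\[
C^\varphi(S) := \sum_{a \in [n]} w_a\, \varphi(|S|_a), \qquad \text{where } |S|_a := |\{i \in S : a \in T_i\}|,
\]
over all $S \subseteq [m]$ with $|S|=k$. They identified its threshold as the \emph{Poisson concavity ratio}
\[
\alpha_\varphi := \inf_{x \in \{1,2,\ldots\}} \frac{\E[\varphi(\Poi(x))]}{\varphi(x)},
\]
where $\Poi(x)$ is a Poisson variable of mean $x$. We prove their main theorem in the following form.

\begin{theo}\label{theo:main}
Let $\varphi$ be normalized, nondecreasing and concave. Then \MC{} can be approximated to within the factor $\alpha_\varphi$ in polynomial time. For each fixed $\varepsilon>0$, achieving a factor above $\alpha_\varphi+\varepsilon$ is NP-hard.
\end{theo}

In~\cite{BFF21} the hardness statement assumes $\varphi(j)=o(j)$, and the general case is posed as an open question. Apart from the polynomial-time solvability of linear programs, the only outside result that we use is the standard hardness of Label Cover (Proposition~\ref{prop:LC}).

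\paragraph{Applications and related work}
The choice $\varphi(j)=\min\{j,1\}$ gives Feige's theorem, which we reprove rather than use. Two other cases preceded~\cite{BFF21}. Barman, Fawzi, Ghoshal and G\"urp\i nar~\cite{BFGG20} treated $\varphi(j)=\min\{j,\ell\}$, with hardness derived from Unique Games. Dudycz, Manurangsi, Marcinkowski and Sornat~\cite{DMMS20} treated the geometrically dominant voting rules, such as proportional approval voting. Since then, the approximation guarantee has been rederived from correlation gaps~\cite{HKLV22}, and a faster algorithm with ratio $\alpha_\varphi-\varepsilon$ has been found~\cite{FLZ26}. We know of no proof of the hardness statement for all sublinear $\varphi$ other than that of~\cite{BFF21}.

That proof follows Feige's plan. It starts from an $h$-ary variant of Label Cover in whose NO instances almost no constraint has even two of its $h$ labels in agreement. Hardness of this variant takes an additional reduction~\cite{Feige98,Moshkovitz15}. Each constraint is replaced by a partitioning system, whose existence comes from a concentration bound for negatively associated variables. The constraints are then sorted into three classes, which are estimated separately. The main class yields a binomial expectation, and a total variation bound brings it close to a Poisson expectation for large $h$.

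\paragraph{Proof techniques and organization}
Section~\ref{sec:algo} covers the algorithm. It is the one in~\cite{BFF21}, a linear program followed by pipage rounding~\cite{AS04,CCPV11}, and the comparison of Bernoulli with Poisson variables in its analysis comes from~\cite{BFGG20,BFF21}. Here we only shorten the presentation and make it self-contained.

The new argument is the hardness proof in Section~\ref{sec:hard}. An element of the universe is a right vertex $v$ of a Label Cover instance, together with a set of $x$ neighbours of $v$ for each right label. For $x=1$ this is Feige's product gadget for maximum coverage~\cite{Feige98}; see also~\cite{Manurangsi20,DMMS20}. The simplification comes from counting the selected sets that contain a random element \emph{one right label at a time}. Given $v$, these counts are independent for every selection, whether or not its labels agree with each other. In a NO instance each count is rarely nonzero for most $v$, since otherwise we could decode a good labeling. Lemma~\ref{lem:rare} shows that a concave function cannot do much better on such a sum than on a Poisson variable with the same mean. This replaces the $h$-ary problem, the concentration bound, the classification of constraints and the binomial limit. We also do not need the infimum defining $\alpha_\varphi$ to be attained.

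Section~\ref{sec:app} records two consequences of dropping sublinearity.

\section{Approximation Algorithm for \MC}\label{sec:algo}

We keep the input conventions of~\cite{BFF21}: the weights are rational, and $\varphi(j)$ is a rational number computable in time polynomial in $j$. Extend $\varphi$ to $\RR_+$ by linear interpolation, and write $|y|_a := \sum_{i : a \in T_i} y_i$ for $y \in [0,1]^m$.

\begin{defi}[Relaxed program]\label{defi:LP}
Maximize $\sum_{a} w_a \varphi(|y|_a)$ over all $y \in [0,1]^m$ with $\sum_i y_i = k$.
\end{defi}

On $[0,m]$, the function $\varphi$ is the minimum of its $m$ affine pieces. With one extra variable per element, the relaxation is therefore a linear program of polynomial size. Its optimum is at least $\max_{|S|=k} C^\varphi(S)$, because indicator vectors are feasible.

\paragraph{Rounding}
Let $X_1,\ldots,X_m \in \{0,1\}$ be independent with $\E[X_i]=y_i$, and put $F(y) := \sum_a w_a \E[\varphi(|X|_a)]$. The function $F$ is multilinear and agrees with $C^\varphi$ on indicator vectors. It is computable in polynomial time, since the law of $|X|_a$ is the list of coefficients of $\prod_{i : a \in T_i}(1-y_i+y_i z)$. For $i \neq j$, concavity gives
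\[
\partial_i\partial_j F(y) = \sum_{a \in T_i \cap T_j} w_a\, \E[\varphi(W_a+2)-2\varphi(W_a+1)+\varphi(W_a)] \leq 0,
\qquad W_a := |X|_a - X_i - X_j .
\]
Hence $F$ is convex in the direction $e_i-e_j$.

A feasible $y$ that is not integral has two fractional coordinates $i$ and $j$. Move $y$ along $\pm(e_i-e_j)$ until one of them reaches $0$ or $1$, choosing the sign that gives the larger value of $F$. By convexity, $F$ does not decrease. The move preserves feasibility, as well as any common denominator of the coordinates. After at most $m$ moves we obtain, in polynomial time, a set $S$ of size $k$ with $C^\varphi(S) \geq F(y)$.

\begin{theo}\label{theo:algo}
Every $y \in [0,1]^m$ satisfies $F(y) \geq \alpha_\varphi \sum_a w_a \varphi(|y|_a)$. Consequently, rounding an optimal solution of the relaxed program is an $\alpha_\varphi$-approximation algorithm.
\end{theo}

The proof uses two standard facts, which also serve in Section~\ref{sec:hard}. The second is a basic property of the increasing concave order~\cite[Section~4.A]{SS07}.

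\begin{lem}\label{lem:basic}
Let $f : \NN \to \RR_+$ be nondecreasing and concave.
\begin{enumerate}
\item[(i)] The function $g_f(\lambda) := \E[f(\Poi(\lambda))]$ is concave on $\RR_+$.
\item[(ii)] Let $Y_1,\ldots,Y_s,Z_1,\ldots,Z_s$ be independent $\NN$-valued variables with finite means. Suppose that $\E[\min\{Y_i,t\}] \leq \E[\min\{Z_i,t\}]$ for all $i$ and all integers $t \geq 1$. Then $\E[f(\sum_i Y_i)] \leq \E[f(\sum_i Z_i)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $f$ grows at most linearly, we may differentiate the series for $g_f$ term by term. With $Z \sim \Poi(\lambda)$, this gives $g_f''(\lambda) = \E[f(Z+2)-2f(Z+1)+f(Z)] \leq 0$.

(ii) The slopes $\Delta_t := f(t)-f(t-1)$ are nonnegative and nonincreasing, and for every integer $M \geq 1$,
\[
f(\min\{j,M\}) = f(0) + \sum_{t=1}^{M-1} (\Delta_t-\Delta_{t+1}) \min\{j,t\} + \Delta_M \min\{j,M\}.
\]
Taking expectations and letting $M \to \infty$ proves the case $s=1$. In general, replace $Y_i$ by $Z_i$ one index at a time. At each step, condition on the sum $b$ of the other terms and apply the case $s=1$ to $f(\cdot+b)$.
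\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:algo}]
For $t \geq 1$ we have $\E[\min\{\Poi(y_i),t\}] \leq y_i = \E[\min\{X_i,t\}]$. A sum of independent Poisson variables is Poisson, so Lemma~\ref{lem:basic}(ii) gives $\E[\varphi(|X|_a)] \geq g_\varphi(|y|_a)$. The function $g_\varphi-\alpha_\varphi\varphi$ is nonnegative on $\NN$ by the definition of $\alpha_\varphi$, and concave between consecutive integers by Lemma~\ref{lem:basic}(i). It is therefore nonnegative on $\RR_+$. Thus $\E[\varphi(|X|_a)] \geq \alpha_\varphi\varphi(|y|_a)$, and we sum over $a$ with weights $w_a$.
\end{proof}

\section{Hardness of Approximation for \MC}\label{sec:hard}

The second half of Theorem~\ref{theo:main} follows from the gap statement below. In this section all weights equal $1$ and the universe is called $\Gamma$.

\begin{theo}\label{theo:hard}
Let $\varphi$ be normalized, nondecreasing and concave, and let $\varepsilon>0$. There is an integer $x \geq 1$ for which it is NP-hard to distinguish instances of \MC{} with optimum at least $\varphi(x)|\Gamma|$ from those with optimum at most $(\alpha_\varphi+\varepsilon)\varphi(x)|\Gamma|$.
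\end{theo}

\begin{defi}[\textsc{LabelCover}]
An instance is a biregular bipartite graph $(U,V,E)$ with a map $\pi_{uv} : [L] \to [R]$ for each edge $uv$, where $u \in U$ and $v \in V$. Labelings $\sigma : U \to [L]$ and $\tau : V \to [R]$ \emph{satisfy} the edge $uv$ if $\pi_{uv}(\sigma(u))=\tau(v)$.
\end{defi}

\begin{prop}[\cite{AS98,ALMSS98,Raz98}]\label{prop:LC}
For every $\delta>0$ there are constants $L$ and $R$ for which it is NP-hard to tell apart the following \textsc{LabelCover} instances.
\begin{itemize}
\item[] \textbf{YES:} Some pair of labelings satisfies every edge.
\item[] \textbf{NO:} Every pair of labelings satisfies at most $\delta|E|$ edges.
\end{itemize}
\end{prop}

This is the PCP theorem combined with parallel repetition. Biregularity comes from repeating the clause--variable game of a 3CNF formula in which each variable occurs exactly five times~\cite[Section~2]{Feige98}. Replacing every vertex of $U$ by the same number of copies does not change the largest fraction of satisfiable edges. So we may assume that the degree $d$ of the vertices of $V$ is at least any given constant.

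\subsection{Sums of Rarely Nonzero Variables}

For the algorithm, we bounded the value of an independent sum from below by the Poisson value. The reverse bound nearly holds if each term is rarely nonzero, however large the nonzero values may be.

\begin{lem}\label{lem:rare}
Let $N = Y_1+\cdots+Y_R$, where the $Y_r$ are independent $\NN$-valued variables with finite means and $\PP(Y_r \neq 0) \leq q \leq 1$. Then every nondecreasing concave $f : \NN \to \RR_+$ satisfies
\[
(1-q)\,\E[f(N)] \leq g_f(\E[N]).
\]
\end{lem}

\begin{proof}
We may assume $q<1$. Let $Z_r \sim \Poi(\lambda_r)$ with $\lambda_r := \E[Y_r]/(1-q)$, and fix an integer $t \geq 1$. If $\PP(Z_r \geq t) \geq q$, then
\[
\E[\min\{Z_r,t\}] \geq qt \geq \E[\min\{Y_r,t\}].
\]
Otherwise $\PP(Z_r<t) > 1-q$, and the identity $j\,\PP(Z_r=j)=\lambda_r\PP(Z_r=j-1)$ gives
\[
\E[\min\{Z_r,t\}] \geq \sum_{j=1}^{t} j\,\PP(Z_r=j) = \lambda_r\PP(Z_r<t) \geq \E[Y_r] \geq \E[\min\{Y_r,t\}].
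\]
Lemma~\ref{lem:basic}(ii) now yields $\E[f(N)] \leq g_f\big(\E[N]/(1-q)\big)$. Since $g_f$ is concave and $g_f(0) \geq 0$, the right-hand side is at most $g_f(\E[N])/(1-q)$.
\end{proof}

\subsection{The Reduction}

We now prove Theorem~\ref{theo:hard}. Let $c \geq 0$ be the limit of the slopes $\varphi(j+1)-\varphi(j)$, and put $f(j) := \varphi(j)-cj$. (If $\varphi$ is sublinear, then $f=\varphi$.) The function $f$ is nonnegative, nondecreasing and concave, and its slopes tend to $0$. We can therefore fix, in this order:
\begin{itemize}
\item an integer $x \geq 1$ with $g_\varphi(x) \leq (\alpha_\varphi+\varepsilon/3)\varphi(x)$;
\item $\eta := \varepsilon/(3x)$, and $K \geq 1$ such that $f(j) \leq \eta j+K$ for all $j \in \NN$;
\item $\delta := (\eta/K)^2$.
\end{itemize}
Take a \textsc{LabelCover} instance from Proposition~\ref{prop:LC} with this $\delta$ and with $d \geq x$. The coverage instance is as follows.
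\begin{itemize}
\item The universe $\Gamma$ consists of all tuples $(v,A_1,\ldots,A_R)$ in which $v \in V$ and each $A_r$ is a set of exactly $x$ neighbours of $v$.
\item For each $(u,\beta) \in U \times [L]$ there is a set
\[
T_{u,\beta} := \{(v,A_1,\ldots,A_R) \in \Gamma : uv \in E \text{ and } u \in A_{\pi_{uv}(\beta)}\}.
\]
\item The budget is $k := |U|$.
\end{itemize}
We have $|\Gamma| = |V|\binom{d}{x}^R$ with $x$ and $R$ constant, so the construction takes polynomial time. For a selection $S \subseteq U \times [L]$ and an element $a=(v,A_1,\ldots,A_R)$, sorting the selected sets that contain $a$ by the right label $\pi_{uv}(\beta)$ gives
\begin{equation}\label{eq:count}
|S|_a = \sum_{r=1}^R Y_r, \qquad Y_r := |\{(u,\beta) \in S : u \in A_r \text{ and } \pi_{uv}(\beta)=r\}|.
\end{equation}

\subsubsection{Completeness}

Suppose that $\sigma$ and $\tau$ satisfy every edge, and select $S := \{(u,\sigma(u)) : u \in U\}$. In~\eqref{eq:count} we then have $Y_{\tau(v)}=x$, and all other terms vanish. Every element is covered exactly $x$ times, so $C^\varphi(S)=\varphi(x)|\Gamma|$.

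\subsubsection{Soundness}

Consider a NO instance and any selection $S$ of size $|U|$. Draw $a=(v,A_1,\ldots,A_R)$ uniformly from $\Gamma$ and put $N := |S|_a$, so that $C^\varphi(S) = \E[\varphi(N)]\,|\Gamma|$. By biregularity, $v$ is uniform in $V$, and each set $T_{u,\beta}$ contains $a$ with probability $\frac{\deg(u)}{|V|}\cdot\frac{x}{d} = \frac{x}{|U|}$. Hence
\begin{equation}\label{eq:mean}
\E[N]=x.
\end{equation}
Given $v$, the sets $A_1,\ldots,A_R$ are independent, and $Y_r$ depends only on $A_r$. Thus the terms of~\eqref{eq:count} are independent given $v$. Define
\[
\mu_v := \E[N \mid v], \qquad q_v := \max_{r \in [R]} \PP(Y_r \neq 0 \mid v).
\]
We bound $q_v$ on average by the usual decoding, which draws each label at random from a list~\cite{LY94,Feige98}.

\begin{lem}\label{lem:decode}
$\E[q_v] \leq x\sqrt{\delta}$.
\end{lem}

\begin{proof}
Let $\tau(v)$ be a label attaining the maximum in $q_v$. Put $S_u := \{\beta : (u,\beta) \in S\}$, and let $H$ be the set of edges $uv$ with $\tau(v) \in \pi_{uv}(S_u)$. If $Y_{\tau(v)} \neq 0$, then $A_{\tau(v)}$ contains some $u$ with $uv \in H$. Given $v$, each neighbour lies in $A_{\tau(v)}$ with probability $x/d$. A union bound, averaged over $v$, gives $\E[q_v] \leq x|H|/|E|$.

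Now draw $\sigma(u)$ uniformly from $S_u$, or arbitrarily if $S_u$ is empty. The pair $\sigma,\tau$ satisfies each edge $uv \in H$ with probability at least $1/|S_u|$, so $\sum_{uv \in H} 1/|S_u| \leq \delta|E|$. Also, $\sum_{uv \in E}|S_u| = |E|$, because $|S|=|U|$ and all vertices of $U$ have the same degree. By Cauchy--Schwarz,
\[
|H|^2 \leq \Big(\sum_{uv \in H} \frac{1}{|S_u|}\Big)\Big(\sum_{uv \in H}|S_u|\Big) \leq \delta|E|^2. \qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:rare} conditionally on $v$, and then use $f(N) \leq \eta N+K$ and $q_v \leq 1$:
\[
\E[f(N) \mid v] \leq g_f(\mu_v) + q_v\,\E[f(N) \mid v] \leq g_f(\mu_v) + \eta\mu_v + Kq_v .
\]
Average over $v$. Jensen's inequality for the concave function $g_f$, together with~\eqref{eq:mean} and Lemma~\ref{lem:decode}, gives
\[
\E[f(N)] \leq g_f(x) + \eta x + Kx\sqrt{\delta} = g_f(x) + \frac{2\varepsilon}{3}.
\]
Both $N$ and $\Poi(x)$ have mean $x$, so adding $cx$ to each side turns $f$ into $\varphi$. As $\varphi(x) \geq 1$, we conclude that
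\[
\frac{C^\varphi(S)}{|\Gamma|} = \E[\varphi(N)] \leq g_\varphi(x)+\frac{2\varepsilon}{3} \leq (\alpha_\varphi+\varepsilon)\varphi(x).
\]
This proves Theorem~\ref{theo:hard}. Together with Theorem~\ref{theo:algo}, it proves Theorem~\ref{theo:main}. \qed

\section{Applications}\label{sec:app}

\subsection{Multiwinner Elections}

A voting rule with weights $1=\omega_1 \geq \omega_2 \geq \cdots \geq 0$ gives utility $\varphi(j)=\omega_1+\cdots+\omega_j$ to a voter who approves $j$ members of the committee. By Theorem~\ref{theo:main}, the ratio $\alpha_\varphi$ is tight for every such rule, whereas~\cite{DMMS20,BFF21} require $\omega_j \to 0$.

The example singled out as open in~\cite{BFF21} has $\omega_j=1-\gamma$ for all $j \geq 2$, where $0<\gamma<1$. Here $\varphi(j)=(1-\gamma)j+\gamma\min\{j,1\}$, so $g_\varphi(x)/\varphi(x)=1-\gamma e^{-x}/\varphi(x)$ for integers $x \geq 1$. The minimum is at $x=1$, and the threshold is $1-\gamma/e$. This is the ratio that Sviridenko, Vondr\'ak and Ward~\cite{SVW17} obtain for submodular functions of curvature $\gamma$. The idea of separating a linear part, which we used in passing from $\varphi$ to $f$, also appears in their work.

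\subsection{Resource Allocation}

In the $\varphi$-\textsc{Resource Allocation} problem of~\cite{BFF21}, each of $k$ agents picks one set from its own list, and the objective is again $C^\varphi$. In our reduction, give agent $u \in U$ the list $(T_{u,\beta})_{\beta \in [L]}$. The selection used for completeness takes one set from each list, and soundness holds for all selections of size $k$. So the ratio $\alpha_\varphi$ achieved for this problem in~\cite{BFF21} is tight without the sublinearity assumption as well.

\section*{Conclusion}

Both halves of Theorem~\ref{theo:main} compare a sum of independent variables with a Poisson variable of the same mean, and both comparisons need to be checked only for one summand and the functions $\min\{\cdot,t\}$. If the summands take values in $\{0,1\}$, the sum is worth at least the Poisson value, which gives the algorithm. If the summands are rarely nonzero, it is worth at most slightly more, which gives the hardness.

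\end{document}
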